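\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\mmpe}{\mathrm{mmpe}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Trc}{\mathrm{Tr}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Cv}{\mathbf{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Phase Transition of the Minimum Mean $p$-th Error in Gaussian Noise and the Single-Crossing-Point Property}
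\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random vector of length $n$ is observed in white Gaussian noise. Its Minimum Mean Square Error (MMSE), or more generally its Minimum Mean $p$-th Error (MMPE), is prescribed at one Signal-to-Noise Ratio (SNR). We ask how large the error can be at another SNR.

Below the prescribed SNR the largest error goes through a phase transition, for which Dytso \emph{et al.} gave upper bounds. We determine the exact limiting profile of this transition for every $p>0$, with matching converse and achievability results. For the MMSE the remainder is $O(n^{-1/2})$, and the width of the transition is $\Theta(n^{-1/2})$ with an identified constant.

We also give a closed-form MMSE bound valid for every $n$. The best constant in the bound on the derivative of the MMSE, previously bounded by $n+2$, is shown to be asymptotic to $\sqrt{n/(4\pi)}$.

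Above the prescribed SNR the MMPE obeys the Single-Crossing-Point Property (SCPP) up to a factor $2$, and the factor $1$ has been conjectured. We disprove the conjecture for every $p\ge1$, $p\neq2$, in every dimension, and show that the best factor valid for all $p\ge 4/3$ is $\eu^{1/\eu}$.
\end{abstract}

\section{Introduction}

Let $\Y=\sqrt{\snr}\,\X+\Z$, where $\X\in\mathbb{R}^n$ is independent of $\Z\sim\mathcal N(\mathbf 0,\I)$. The MMPE, introduced by Dytso, Bustin, Tuninetti, Devroye, Poor and Shamai \cite{MMPE}, is
\begin{align}
\mmpe(\X,\snr,p):=\frac1n\inf_f\E|\X-f(\Y)|^p ,
\end{align}
and $p=2$ gives $\mmse(\X,\snr)$. The MMSE of a long code can drop abruptly as the SNR grows. How abrupt the drop can be at length $n$ is measured by the quantity \cite{Dist,MMPE}
\begin{align}
\M_n(\snr,\snr_0,\beta):=\sup\Big\{\mmse(\X,\snr):\ \E|\X|^2\le n,\ \mmse(\X,\snr_0)\le\frac{\beta}{1+\beta\snr_0}\Big\},\label{eq:Mn}
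\end{align}
where $\beta\in(0,1)$. It equals $\frac{\beta}{1+\beta\snr}$ for $\snr\ge\snr_0$, and it tends to $\frac1{1+\snr}$ as $n\to\infty$ for each $\snr<\snr_0$. \emph{Our main result, Theorem~\ref{thm:main}, determines how $\M_n$ passes from one of these curves to the other.}

\subsection{Past Work}

The SCPP for the MMSE \cite{GWSV,BPPS} solves \eqref{eq:Mn} for $\snr\ge\snr_0$. The limit for $\snr<\snr_0$ comes from the study of random codes in \cite{MGS,BS}.

Problem \eqref{eq:Mn} was posed at finite length in \cite{Dist}. There it was shown that $\snr^2|\frac{d}{d\snr}\mmse(\X,\snr)|\le n+2$, which forces the transition to have width at least of order $1/n$.

In \cite[Proposition 19 and Theorem 4]{MMPE} a second upper bound was obtained from a change of measure, H\"older's inequality and interpolation, and the width was stated to scale as $n^{-1/2}$. That bound does not describe the transition on this scale, because at $\snr=\snr_0(1-t/\sqrt n)$ it contains a factor of order $2^{t\sqrt n}$. No matching inputs were given. Our converse starts from the same idea of changing the measure from one SNR to the other.

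The SCPP was extended to the MMPE in \cite[Proposition 18]{MMPE}, with a multiplicative constant $2$ for $p\ge2$. In \cite[Remark 3]{MMPE} the constant $1$ was conjectured for all $p\ge1$.

Our achievability proof uses the information density of spherical codes and the channel dispersion, as in finite blocklength coding \cite{PPV,Hayashi}. Narrow transition windows of particular random codebooks also appear in recent work on diffusion samplers \cite{XP,CW}, and \cite{XP} truncates likelihood weights, as we do in Appendix~\ref{app:code}. The role of the mean-squared conditional covariance in phase transitions is discussed in \cite{RP}. We know of no earlier sharp bound that holds for all inputs.

\subsection{Paper Outline and Main Contributions}

\begin{enumerate}
\item Section~\ref{sec:def} extends \eqref{eq:Mn} to all orders $p$ and defines the limiting profile.
\item Section~\ref{sec:cov} studies the conditional covariance:
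\begin{itemize}
\item Proposition~\ref{prop:cov} bounds its mean square by $O(n^{3/2})$; and
\item Propositions~\ref{prop:shell} and~\ref{prop:ceiling} show that, for large $n$, its trace determines the MMPE of every order and is controlled by the energy of the transmitted vector.
\end{itemize}
\item Section~\ref{sec:scpp} gives bounds that hold for every $n$:
\begin{itemize}
\item Theorem~\ref{thm:scpp} disproves the conjecture of \cite{MMPE} and replaces the constant $2$ by the optimal $\eu^{1/\eu}$; and
\item Theorem~\ref{thm:comp} is a closed-form complement to the SCPP.
\end{itemize}
\item Section~\ref{sec:app} treats the phase transition:
\begin{itemize}
\item Theorem~\ref{thm:main} gives its exact profile; and
\item Corollaries~\ref{cor:width} and~\ref{cor:der} give its width and the largest slope of the MMSE.
\end{itemize}
\end{enumerate}

\subsection{Notation}

\begin{itemize}
\item Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $[x]^+=\max(x,0)$.
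\item $\|\W\|_q:=(\E|\W|^q)^{1/q}$. Unlike \cite{MMPE}, we put no factor $1/n$ in this norm.
\item $\phi_n$ is the density of $\Z$, and $\Phi$ is the standard normal distribution function.
\item $\bar Q(m;a):=\Gamma(m)^{-1}\int_a^\infty x^{m-1}\eu^{-x}dx$.
\item All inputs have a finite second moment.
\item $K$ is a constant that may change from line to line. It may depend on fixed parameters such as $p,\snr_0,\beta,t$, but not on $n$ or on the input. The same applies to $O(\cdot)$ and $o(\cdot)$ as $n\to\infty$.
\item $r_n$ denotes any remainder that is $o(1)$ for every $p$, and $O(n^{-1/2})$ when $p=2$.
\end{itemize}

\section{Problem Definition}
\label{sec:def}

It is convenient to absorb the SNR into the input. For $\V\in\mathbb R^n$ and $p>0$ put
\begin{align}
D_p(\V):=n^{-p/2}\inf_f\E|\V-f(\V+\Z)|^p ,
\end{align}
so that $D_p(\sqrt\snr\,\X)=\snr^{p/2}n^{1-p/2}\mmpe(\X,\snr,p)$.

\begin{definition}
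$\M_{n,p}(\snr,\snr_0,\beta)$ is the supremum of $n^{1-p/2}\mmpe(\X,\snr,p)$ subject to
\begin{align}
\E|\X|^2\le n,\qquad n^{1-p/2}\mmpe(\X,\snr_0,p)\le\Big(\frac{\beta}{1+\beta\snr_0}\Big)^{p/2}.
\end{align}
When the first constraint is strengthened to $|\X|^2\le n$ almost surely, we write $\M^{\rm peak}_{n,p}$.
\end{definition}

Thus $\M_{n,2}=\M_n$. For $P,\mu\ge0$ and $\epsilon\in[0,1]$ let
\begin{align*}
v(P):=\frac P{1+P},\quad w(P):=v(P)^{p/2},\quad \kappa(P):=\sqrt{\frac{P}{2(P+2)}},\quad G_\mu(\epsilon):=\Phi\big(\Phi^{-1}(\epsilon)+\mu\big),
\end{align*}
with $G_\mu(0)=0$ and $G_\mu(1)=1$.

\begin{definition}
For $t,S,d\ge0$ the transition profile is
\begin{align}
\Psi_t(S,d):=\sup\Big\{\E\big[w(P)\,G_{t\kappa(P)}(\epsilon)\big]:\ \E[P]\le S,\ \E[w(P)\epsilon]\le d\Big\},\label{eq:Psi}
\end{align}
where the supremum is over random pairs $(P,\epsilon)\in[0,\infty)\times[0,1]$.
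\end{definition}

One may think of $P$ as the received power of a code, of $\epsilon$ as its error probability, and of their law as a time-sharing rule. The next lemma shows that \eqref{eq:Psi} is a finite-dimensional problem.

\begin{lem}\label{lem:profile}
For $\mu,\lambda\ge0$ the function $G_\mu$ is concave and, with $Z\sim\mathcal N(0,1)$,
\begin{align}
\mathcal E_\lambda(\mu):=\E\big[\eu^{\mu Z-\mu^2/2}-\lambda\big]^+=\max_{0\le\epsilon\le1}\{G_\mu(\epsilon)-\lambda\epsilon\}.\label{eq:NP}
\end{align}
The function $\Psi_t$ is concave and nondecreasing in $(S,d)$, and the supremum in \eqref{eq:Psi} is attained by a law with at most four atoms.
\end{lem}
\begin{proof}
The derivative $G_\mu'(\epsilon)=\eu^{-\mu\Phi^{-1}(\epsilon)-\mu^2/2}$ is nonincreasing. The integral of $\eu^{\mu Z-\mu^2/2}-\lambda$ over the event $\{Z>-\Phi^{-1}(\epsilon)\}$ is $G_\mu(\epsilon)-\lambda\epsilon$, and the set where this integrand is positive is such an event. This gives \eqref{eq:NP}.

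Monotonicity of $\Psi_t$ is clear, and concavity follows by mixing laws. The feasible laws form a tight, weakly closed set, and the integrand in \eqref{eq:Psi} is bounded and continuous, so a maximizer exists. By Carath\'eodory's theorem, the mean of an integrable random vector in $\mathbb R^3$ is a convex combination of at most four of its values. Apply this to $(P,\,w(P)\epsilon,\,w(P)G_{t\kappa(P)}(\epsilon))$.
\end{proof}

\section{Properties of the Conditional Covariance}
\label{sec:cov}

Let $\Y=\V+\Z$ have density $f_\Y$, and define
\begin{align*}
g(\y)&:=\E[\Z|\Y=\y], & \Cv(\y)&:=\mathrm{Cov}(\Z|\Y=\y)=\mathrm{Cov}(\V|\Y=\y),\\
T(\y)&:=\Trc\,\Cv(\y), & A(\y)&:=\E[|Z|^2|\Y=\y]-n=T(\y)+|g(\y)|^2-n,
\end{align*}
where $|Z|$ stands for $|\Z|$. An omitted argument is $\Y$. Differentiation under the integral gives the standard identities $g=-\nabla\log f_\Y$ and $\nabla g=\I-\Cv$. Also $\E T=nD_2(\V)$, $\E A=0$ and $\E A^2\le2n$. By Jensen's inequality, every moment of $T/n$, $|g|^2/n$ and $|\Z-g|^2/n$ is bounded uniformly in $n$ and $\V$.

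\subsection{The Mean-Squared Covariance}

Put $m=\frac n2+1$ and define $J_n$ on $[0,1]$ by
\begin{align}
J_n\big(\bar Q(m;a)\big):=\frac{a^m\eu^{-a}}{\Gamma(m)}\quad(a\ge0),\qquad J_n(0):=0 .
\end{align}
Its derivative at $\bar Q(m;a)$ is $a-m$. Hence $J_n$ is concave with maximum at $a=m$, and Stirling's inequality gives
\begin{align}
J_n\le\sqrt{\frac m{2\pi}}=\sqrt{\frac{n+2}{4\pi}}.\label{eq:Jmax}
\end{align}

\begin{prop}\label{prop:cov}
For every $n$ and $\V$, with $D=D_2(\V)$,
\begin{align}
\frac1n\E\,\Trc(\Cv^2)\le J_n(D)+3D .
\end{align}
\end{prop}
\begin{proof}
We may assume that $\V$ is not constant, so that $0<D<1$. The derivatives of $g$ are polynomials in conditional moments of $\Z$, so they have moments of all orders. We may therefore use the integration by parts formula $\E[\partial_iF]=\E[g_iF]$ for any polynomial $F$ in $g$ and its derivatives. With the symmetric matrix $\mathbf H=\nabla g$, two applications give
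\begin{align*}
\E\,\Trc(\mathbf H^2)&=\E\big\langle g,\nabla\big(\tfrac12|g|^2-\Trc\,\mathbf H\big)\big\rangle
=\E\big[(|g|^2-\Trc\,\mathbf H)\big(\tfrac12|g|^2-\Trc\,\mathbf H\big)\big]\\
&=\tfrac12\E[A(A+T-n)] .
\end{align*}
Since $\Cv=\I-\mathbf H$, $\E A=0$ and $\E A^2\le 2n$,
\begin{align}
\E\,\Trc(\Cv^2)=\tfrac12\E A^2+\tfrac12\E[AT]+2nD-n\le\tfrac12\E[AT]+2nD.\label{eq:identity}
\end{align}

Let $R=|\Z|^2$ and $\theta=T/\E[R|\Y]\in[0,1]$. Let $\tilde\E$ denote expectation under the probability measure with density $R/n$. Under this measure $R/2$ has the gamma law of shape $m$, and $\tilde\E\theta=D$. Choose $a$ with $\bar Q(m;a)=D$. Then
\begin{align*}
\frac{\E[AT]}{2n}&\stackrel{a)}{\le}\frac{\E[\theta R(R-n)]}{2n}=D+\tilde\E\big[\theta\,(\tfrac R2-m)\big]\\
&\stackrel{b)}{\le}D+\tilde\E\big[1_{\{R/2>a\}}(\tfrac R2-m)\big]=D+J_n(D).
\end{align*}
Here a) uses $(\E[R|\Y])^2\le\E[R^2|\Y]$. Step b) holds because $(\theta-1_{\{R/2>a\}})(\frac R2-a)\le0$, and $\theta$ and the indicator have the same mean. Now substitute in \eqref{eq:identity}.
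\end{proof}

\subsection{The Trace Determines the MMPE}

\begin{prop}\label{prop:shell}
For every $p>0$, uniformly in $\V$,
\begin{align}
\big\||\Z-g|^p-T^{p/2}\big\|_2=o(n^{p/2}),\qquad D_p(\V)=\E\big[(T/n)^{p/2}\big]+o(1).
\end{align}
In particular, the conditional mean attains $D_p(\V)$ up to $o(1)$.
\end{prop}
\begin{proof}
Let $\W=\Z-g$. Proposition~\ref{prop:cov} and \eqref{eq:Jmax} give $\E\|\Cv\|_{\rm op}^2=O(n^{3/2})$. We have
\[
|\W|^2-T=(|\Z|^2-n-A)-2\ip{\W}{g}.
\]
The first term has second moment at most $2n$, and $\E\ip{\W}{g}^2\le\E[\|\Cv\|_{\rm op}|g|^2]=O(n^{7/4})$.

The error of any estimator $f$ has the form $b(\Y)-\W$. Let $e(\Y)$ be a unit vector parallel to $b(\Y)$, and project orthogonally to it. This gives $|\V-f(\Y)|^2\ge|\W|^2-\ip{\W}{e}^2$, where $\E\ip{\W}{e}^2\le\E\|\Cv\|_{\rm op}=O(n^{3/4})$.

So the nonnegative variables $T/n$, $|\W|^2/n$ and $(|\W|^2-\ip{\W}{e}^2)/n$ are within $o(1)$ of each other in $L_1$, uniformly in $\V$ and $f$. All their moments are bounded, so their powers of order $p/2$ are within $o(1)$ in $L_2$. Both claims follow.
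\end{proof}

\subsection{A Pointwise Version of the Linear MMSE Bound}

\begin{prop}\label{prop:ceiling}
Let $P=|\V|^2/n$ and $\E P\le S$. Then $\|[T/n-v(P)]^+\|_2\le K/\sqrt n$, where $K$ depends only on $S$.
\end{prop}
\begin{proof}
Let $c=\min(1,n/|\Y|^2)$. Then $|g|^2\ge2c\ip g\Y-c^2|\Y|^2\ge cn-2|\ip g\Y-n|$. Since $x\mapsto\min(1,1/x)$ is $1$-Lipschitz and $T=n+A-|g|^2$,
\begin{align*}
\frac Tn-v(P)\le\Big|\frac{|\Y|^2}n-1-P\Big|+\frac{|A|}n+\frac2n\big|\ip g\Y-n\big| .
\end{align*}
The three terms have second moments at most $(4S+2)/n$, $2/n$ and $4(S+2)/n$. For the last one we used $\ip g\Y=\E[\ip\Z\Y|\Y]$.
\end{proof}

\section{The SCPP Bound and Its Complement}
\label{sec:scpp}

\subsection{The Constant in the SCPP}

Fix $p\ge1$. Write $\gamma=\|\Z\|_p^2$ and $\tau(s)=\inf_f\|\X-f(\sqrt s\,\X+\Z)\|_p^2$. Let $c_{p,n}$ be the smallest $c$ such that, for all $\X\in\mathbb R^n$, $\beta\ge0$ and $0<\snr_0\le\snr$,
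\begin{align}
\tau(\snr_0)=\frac{\beta\gamma}{1+\beta\snr_0}\quad\Longrightarrow\quad\tau(\snr)\le c\,\frac{\beta\gamma}{1+\beta\snr}.\label{eq:scpp}
\end{align}
This is the inequality of \cite[Proposition 18]{MMPE}, multiplied by $n^{2/p}$.

\begin{theorem}\label{thm:scpp}
For every $n\ge1$:
\begin{enumerate}
\item $c_{p,n}>1$ for every $p\ge1$ with $p\ne2$;
\item $c_{p,n}\le\eu^{1/\eu}$ for $p\ge2$, and $c_{p,n}\le2^{2/p-1}$ for $1\le p\le2$; and
\item $\lim_{p\to\infty}c_{p,n}=\eu^{1/\eu}$.
\end{enumerate}
Consequently, $\sup_{p\ge4/3}c_{p,n}=\eu^{1/\eu}=1.4446\ldots$
\end{theorem}

For the upper bounds we keep the estimator of \cite{MMPE}, and replace the triangle inequality used there by the following result.

\begin{prop}\label{prop:moment}
If $\W$ is independent of $\Z$, then $\|\W+\Z\|_p^2\le c\,(\|\W\|_p^2+\|\Z\|_p^2)$, with $c=\eu^{1/\eu}$ for $p\ge2$ and $c=2^{2/p-1}$ for $1\le p\le2$.
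\end{prop}
\begin{proof}
See Appendix~\ref{app:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scpp}]
Let $\Delta=\snr-\snr_0>0$. The output at $\snr$ is a sufficient statistic for the pair consisting of the output at $\snr_0$ and $\sqrt\Delta\,\X+\Z'$, where $\Z'$ is an independent copy of $\Z$ \cite[Proposition 17]{MMPE}. Let $\W$ be the error of the optimal estimator at $\snr_0$, and put $\tau_0=\tau(\snr_0)$, $\sigma=\gamma/\Delta$ and $\alpha=\sigma/(\sigma+\tau_0)$. A convex combination of the two estimates has error $\alpha\W-(1-\alpha)\Z'/\sqrt\Delta$. By Proposition~\ref{prop:moment} and scaling,
\[
\tau(\snr)\le c\big(\alpha^2\tau_0+(1-\alpha)^2\sigma\big)=c\,\frac{\tau_0\sigma}{\tau_0+\sigma}=c\,\frac{\beta\gamma}{1+\beta\snr}.
\]
This is part 2). The lower bounds needed for 1) and 3) are proved in Appendix~\ref{app:lower}. The last claim uses $\sqrt2<\eu^{1/\eu}$.
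\end{proof}

\subsection{A Complementary Bound for Every $n$}

\begin{theorem}\label{thm:comp}
Let $\X$ be nonconstant, and define $a_0>0$ by $\snr_0\,\mmse(\X,\snr_0)=\bar Q(\frac n2+1;a_0)$. Then, for $0<\snr\le\snr_0$,
\begin{align}
\snr\cdot\mmse(\X,\snr)\le\Big(\frac{\snr_0}{\snr}\Big)^2\,\bar Q\Big(\frac n2+1;\frac{\snr}{\snr_0}\,a_0\Big).\label{eq:comp}
\end{align}
\end{theorem}
\begin{proof}
The derivative formula of \cite{GWSV,BPPS} states that
\begin{align}
-s^2\frac{d}{ds}\mmse(\X,s)=\frac1n\E\,\Trc(\Cv^2)\qquad\text{for }\V=\sqrt s\,\X.\label{eq:der}
\end{align}
By Proposition~\ref{prop:cov}, $D(s)=s\,\mmse(\X,s)\in(0,1)$ therefore satisfies $-sD'\le J_n(D)+2D$. For $s\le\snr_0$ put $\tilde D=(s/\snr_0)^2D$. As $J_n$ is concave and vanishes at $0$,
\[
-s\tilde D'\le(s/\snr_0)^2J_n(D)\le J_n(\tilde D).
\]
If we write $\tilde D(s)=\bar Q(m;a(s))$, this reads $sa'(s)\le a(s)$. So $a(s)/s$ is nonincreasing, and $a(\snr)\ge a_0\snr/\snr_0$.
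\end{proof}

Theorem~\ref{thm:comp} needs no power constraint. Remark~\ref{rem:sharp} shows that it is asymptotically tight in that setting.

\section{Applications}
\label{sec:app}

\subsection{The Profile of the Phase Transition}

Throughout this section
\begin{align*}
S:=\snr_0,\qquad d:=w(\beta S),\qquad\epsilon_0:=\frac{d}{w(S)}=\Big(\frac{\beta(1+S)}{1+\beta S}\Big)^{p/2},\qquad\rho:=\sqrt{1-t/\sqrt n}.
\end{align*}

\begin{theorem}\label{thm:main}
Fix $p>0$, $\snr_0>0$, $\beta\in(0,1)$ and $t\ge0$, and let $\snr=\snr_0(1-t/\sqrt n)$. As $n\to\infty$,
\begin{subequations}
\begin{align}
\M_{n,p}(\snr,\snr_0,\beta)&=\snr_0^{-p/2}\,\Psi_t(\snr_0,d)+r_n,\label{eq:avg}\\
\M^{\rm peak}_{n,p}(\snr,\snr_0,\beta)&=\frac{1}{(1+\snr_0)^{p/2}}\,\Phi\Big(\Phi^{-1}(\epsilon_0)+t\sqrt{\frac{\snr_0}{2(\snr_0+2)}}\Big)+r_n,\label{eq:peak}
\end{align}
\end{subequations}
where $r_n=o(1)$ for every $p$, and $r_n=O(n^{-1/2})$ for $p=2$.
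\end{theorem}

The proof rests on two results. The first is a change of measure, in which the weaker output is rescaled radially so that it resembles the stronger one. The scaling depends on the observed energy, because the receiver does not know the energy of the input.

Let $\delta=1-\rho$ and
\begin{align}
\omega(\y):=\frac{2n}{n+|\y|^2}\in(0,2],\qquad\chi(\y):=\big(\rho+\delta\,\omega(\y)\big)\y .
\end{align}
The Jacobian of $\chi$ is $\I+\delta\U$. The matrix $\U=\U(\y)$ is symmetric, with eigenvalues $\omega-1$ ($n-1$ times) and $\omega^2-\omega-1$. Thus $\|\U\|_{\rm op}\le2$, and $\chi$ is a diffeomorphism of $\mathbb R^n$ once $\delta\le1/4$.

\begin{prop}\label{prop:change}
Let $\Y=\V+\Z$, $\tilde\Y=\chi^{-1}(\rho\V+\Z)$ and $P=|\V|^2/n$. For $n$ large, depending only on $t$, there is $\Lambda=\Lambda(\V,\Y)$ such that $\E F(\V,\tilde\Y)=\E[\eu^\Lambda F(\V,\Y)]$ for all $F\ge0$. For every $\lambda\ge0$ it satisfies
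\begin{subequations}
\begin{align}
\E[\eu^{2\Lambda}\mid\V]&\le K,\label{eq:chi2}\\
\E\big[[\eu^\Lambda-\lambda]^+\mid\V\big]&\le\mathcal E_\lambda(t\kappa(P))+K\lambda(1+P)/\sqrt n .\label{eq:hockey}
\end{align}
\end{subequations}
\end{prop}
\begin{proof}
See Appendix~\ref{app:change}.
\end{proof}

The second result gives the MMPE of a random code near capacity. Let $\mathsf C(P)=\frac12\log(1+P)$ be the capacity and $\mathsf V(P)=\frac{P(P+2)}{2(1+P)^2}$ the dispersion.

\begin{prop}\label{prop:code}
Let the codebook $\mathcal C$ consist of $N$ independent points, uniform on the sphere of radius $\sqrt{nP}$, where $\log N=n\mathsf C(P)+a\sqrt{n\mathsf V(P)}$. Let $\V_{\mathcal C}$ be uniform on $\mathcal C$. Then
\begin{align}
\E_{\mathcal C}\big[D_p(\V_{\mathcal C})\big]=w(P)\,\Phi(a)+r_n,
\end{align}
uniformly for $(P,a)$ in compact subsets of $(0,\infty)\times\mathbb R$.
\end{prop}
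\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\V=\sqrt S\,\X$. Then $\snr^{p/2}\M_{n,p}$ is the supremum of $D_p(\rho\V)$ subject to $\E|\V|^2\le nS$ and $D_p(\V)\le d$. Replacing $\snr^{p/2}$ by $S^{p/2}$ costs $O(n^{-1/2})$.

\emph{Converse.} Let $\V$ be feasible, let $P=|\V|^2/n$, and let $g,\Cv,T,A$ be the functions of Section~\ref{sec:cov} for $\V$. We first show that
\begin{align}
D_p(\rho\V)\le\E\big[\eu^\Lambda(T/n)^{p/2}\big]+r_n.\label{eq:step1}
\end{align}
Estimating $\rho\V$ by $\rho(\tilde\Y-g(\tilde\Y))$ gives $D_p(\rho\V)\le n^{-p/2}\E[\eu^\Lambda|\Z-g|^p]$. Proposition~\ref{prop:shell}, \eqref{eq:chi2} and the Cauchy--Schwarz inequality then give \eqref{eq:step1} with remainder $o(1)$.

For $p=2$ we instead subtract $g(\tilde\Y)$ from the observation $\rho\V+\Z$, and obtain
\begin{align*}
nD_2(\rho\V)&\le\E|\Z-g(\tilde\Y)|^2\\
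&\stackrel{a)}{=}n+\E\Big[\eu^\Lambda\Big(|g|^2-2\,\Trc\big((\I-\Cv)(\I+\delta\U)^{-1}\big)\Big)\Big]\\
&\stackrel{b)}{\le}\E\big[\eu^\Lambda\big(T+A+8\delta(n+T)\big)\big]
\stackrel{c)}{\le}\E[\eu^\Lambda T]+K\sqrt n .
\end{align*}
Step a) is Gaussian integration by parts in $\Z$, as in Stein's risk estimate \cite{Stein}, followed by the change of measure; all terms are integrable by \eqref{eq:chi2}. Step b) uses $\|(\I+\delta\U)^{-1}-\I\|_{\rm op}\le4\delta$ and $\Cv\succeq0$. Step c) uses \eqref{eq:chi2}, $\|A\|_2\le\sqrt{2n}$, $\|T\|_2=O(n)$ and $\delta=O(n^{-1/2})$. This proves \eqref{eq:step1}.

Let $\theta=\min\{T/n,v(P)\}^{p/2}\in[0,w(P)]$. Proposition~\ref{prop:ceiling} and the moment bounds on $T/n$ give $\|(T/n)^{p/2}-\theta\|_2\le r_n$. Proposition~\ref{prop:shell} gives $\E\theta\le d+r_n$, with no remainder when $p=2$. For fixed $\lambda\ge0$ we have $\eu^\Lambda\theta\le\lambda\theta+w(P)[\eu^\Lambda-\lambda]^+$. Hence \eqref{eq:step1} and Proposition~\ref{prop:change} yield
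\begin{align}
D_p(\rho\V)\le\lambda d+\E\big[w(P)\,\mathcal E_\lambda(t\kappa(P))\big]+r_n.\label{eq:dual}
\end{align}

By Lemma~\ref{lem:profile}, $\Psi_t$ has a supergradient $(\nu,\lambda)$ with $\nu,\lambda\ge0$ at the interior point $(S,d)$. For all deterministic $P$ and $\epsilon$,
\[
w(P)G_{t\kappa(P)}(\epsilon)\le\Psi_t(P,w(P)\epsilon)\le\Psi_t(S,d)+\nu(P-S)+\lambda(w(P)\epsilon-d).
\]
By \eqref{eq:NP} this gives $\lambda d+w(P)\mathcal E_\lambda(t\kappa(P))\le\Psi_t(S,d)+\nu(P-S)$. So \eqref{eq:dual} is at most $\Psi_t(S,d)+r_n$.

Under the peak constraint $P\le S$. By \eqref{eq:NP}, $w(P)\mathcal E_\lambda(t\kappa(P))$ is nondecreasing in $P$. The choice $\lambda=G'_{t\kappa(S)}(\epsilon_0)$ then bounds \eqref{eq:dual} by $w(S)G_{t\kappa(S)}(\epsilon_0)+r_n$.

\emph{Achievability.} For \eqref{eq:avg} take an optimal law in \eqref{eq:Psi} with finitely many atoms. For \eqref{eq:peak} take the point mass at $(S,\epsilon_0)$. Let $\Psi^*$ be the value of the objective in \eqref{eq:Psi} for this law.

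Put $n'=n-1$. Draw $(P,\epsilon)$ from the law, put $P'=P\big(1-16/(S\sqrt n)\big)$, and select an input $\V'\in\mathbb R^{n'}$ as follows:
\begin{itemize}
\item if $P\epsilon=0$, take $\V'=\mathbf 0$;
\item if $P>0$ and $\epsilon=1$, take $\V'\sim\mathcal N(\mathbf 0,P'\I)$; and
\item otherwise, draw a spherical codebook of power $P'$ and size $\big\lceil\exp\big(n'\mathsf C(P')+\Phi^{-1}(\epsilon)\sqrt{n'\mathsf V(P')}\big)\big\rceil$, and take $\V'$ uniform on it.
\end{itemize}
In the last case $\rho\V'$ is a spherical code of the same size and of power $P'(1-t/\sqrt n)$. Since $P\mathsf C'(P)/\sqrt{\mathsf V(P)}=\kappa(P)$, its parameter in Proposition~\ref{prop:code} is
\[
a=\Phi^{-1}(\epsilon)+t\kappa(P)+O(n^{-1/2}).
\]
In the Gaussian case $T/n'$ is constant, equal to $v(P')$ for $\V'$ and to $v(\rho^2P')$ for $\rho\V'$, and Proposition~\ref{prop:shell} applies. So in every case, given $(P,\epsilon)$, the means of $D_p(\V')$ and $D_p(\rho\V')$ are $w(P)\epsilon+r_n$ and $w(P)G_{t\kappa(P)}(\epsilon)+r_n$.

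Apply Carath\'eodory's theorem to the triple formed by the power and these two errors. It gives four fixed inputs $\V'_1,\dots,\V'_4$ and probabilities $\alpha_1,\dots,\alpha_4$ with
\begin{align*}
\sum_j\alpha_j\E|\V'_j|^2\le nS-16\sqrt n,\quad\sum_j\alpha_jD_p(\V'_j)\le d+r_n,\quad\sum_j\alpha_jD_p(\rho\V'_j)\ge\Psi^*-r_n .
\end{align*}
Let $\V'_0=\mathbf 0$. Let an independent label $B$ equal $0$ with probability $\alpha_0$, and $j\ge1$ with probability $(1-\alpha_0)\alpha_j$. Define
\[
\V=(\V'_B,\ Bn^{1/4})\in\mathbb R^n .
\]
This input meets the power constraint, and it does so almost surely in the peak case. Revealing $B$ to the estimator shows that $D_p(\rho\V)\ge(1-\alpha_0)\Psi^*-r_n$.

To bound $D_p(\V)$, decode $B$ from the last output coordinate and apply the conditional mean estimator of the decoded component. Each of these estimators has norm at most $|\y|+K\sqrt n$. Decoding fails with probability at most $2\eu^{-\sqrt n/8}$, so failures contribute $O(n^{-1/2})$. By Proposition~\ref{prop:shell}, $D_p(\V)\le(1-\alpha_0)d+r_n$, where $r_n\ge0$ does not depend on $\alpha_0$. The choice $\alpha_0=r_n/d$ makes $\V$ feasible and leaves $D_p(\rho\V)\ge\Psi^*-r_n$.
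\end{proof}

\begin{remark}
The two profiles in Theorem~\ref{thm:main} can differ. For $\mu>0$ we have $\log(G_\mu(\epsilon)/\epsilon)\sim\mu\sqrt{2\log(1/\epsilon)}$ as $\epsilon\to0$, and $\kappa(2S)>\kappa(S)$. So, for fixed $t>0$ and small $\beta$, taking $P\in\{0,2S\}$ with equal probabilities is strictly better in \eqref{eq:Psi} than $P=S$.
\end{remark}

\begin{remark}\label{rem:sharp}
Fix $D_0=\snr_0\,\mmse(\X,\snr_0)\in(0,1)$ and let $\snr=\snr_0(1-t/\sqrt n)$. By the central limit theorem, the right side of \eqref{eq:comp} tends to $G_{t/\sqrt2}(D_0)$. After rescaling, the inputs behind \eqref{eq:peak} achieve $v(P)G_{t\kappa(P)}(D_0/v(P))$ for any large received power $P$. This tends to the same value as $P\to\infty$.
\end{remark}

\subsection{The Width of the Phase Transition}

Let $p=2$. The profile approaches its upper level only as $t\to\infty$, so we measure the width at a tolerance $\eta\in(0,1-\epsilon_0)$:
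\begin{align}
W_\eta(n):=\snr_0-\sup\Big\{\snr\le\snr_0:\ \M_n(\snr,\snr_0,\beta)\ge\frac{1-\eta}{1+\snr}\Big\}.
\end{align}

\begin{corollary}\label{cor:width}
The equation $\Psi_t(S,d)=(1-\eta)v(S)$ has a unique root $t_\eta$, and
\begin{align}
\lim_{n\to\infty}\sqrt n\,W_\eta(n)=\snr_0\,t_\eta,\qquad
\sqrt2\le\frac{t_\eta}{\Phi^{-1}(1-\eta)-\Phi^{-1}(\epsilon_0)}\le\sqrt{2+\frac4{\snr_0}}.\label{eq:width}
\end{align}
Moreover, with $t=\sqrt n\,(1-\snr/\snr_0)$, the difference $(1+\snr)\M_n(\snr,\snr_0,\beta)-\Psi_t(S,d)/v(S)$ tends to zero uniformly over $0<\snr\le\snr_0$.
\end{corollary}
\begin{proof}
We have
\begin{align}
v(S)\,G_{t\kappa(S)}(\epsilon_0)\le\Psi_t(S,d)\le v(S)\,G_{t/\sqrt2}(\epsilon_0).\label{eq:sandwich}
\end{align}
The lower bound comes from a point mass. For the upper bound, \eqref{eq:NP}, $\kappa\le1/\sqrt2$ and the concavity of $v$ give $\Psi_t\le\lambda d+v(S)\mathcal E_\lambda(t/\sqrt2)$, and we take $\lambda=G'_{t/\sqrt2}(\epsilon_0)$.

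So $\Psi_0=d$, and $\Psi_t\to v(S)$ as $t\to\infty$. The integrand in \eqref{eq:Psi} is $1$-Lipschitz in $t$, so $\Psi_t$ is continuous. For $t>0$ we have $\Psi_t>d$, so an optimal law gives positive mass to $\{P>0,\ 0<\epsilon<1\}$. Hence $\Psi_t$ is strictly increasing. Since $\M_n$ is nonincreasing in $\snr$, Theorem~\ref{thm:main} and \eqref{eq:sandwich} give \eqref{eq:width}.

Monotonicity and continuity also make the convergence uniform for $t$ in any interval $[0,t_1]$. By the SCPP for the MMSE and the linear MMSE bound, $1/\M_n-\snr$ is nondecreasing in $\snr$ and at least $1$. At $t=t_1$ it is arbitrarily close to $1$ when $t_1$ and then $n$ are large. The same then holds for all $t\ge t_1$, which proves the last claim.
\end{proof}

\subsection{The Derivative of the MMSE}

\begin{corollary}\label{cor:der}
Let $k_n$ be the supremum of $\snr^2|\frac{d}{d\snr}\mmse(\X,\snr)|$ over $\X\in\mathbb R^n$ and $\snr>0$. Then
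\begin{align}
k_n\le\sqrt{\frac{n+2}{4\pi}}+3,\qquad\lim_{n\to\infty}\frac{k_n}{\sqrt n}=\frac1{\sqrt{4\pi}} .
\end{align}
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{eq:der}, Proposition~\ref{prop:cov} and \eqref{eq:Jmax}. For the lower bound, integration gives $\mmse(\X,\snr)-\mmse(\X,S)\le k_n(\frac1\snr-\frac1S)$ for $\snr\le S$. With \eqref{eq:peak} for $p=2$ and $\epsilon_0=\frac12$, this yields
\[
\liminf_{n\to\infty}\frac{k_n}{\sqrt n}\ge v(S)\,\frac{\Phi(t\kappa(S))-\frac12}{t}.
\]
Let $t\to0$ and then $S\to\infty$.
\end{proof}

\section{Concluding Remarks}

On the scale $n^{-1/2}$, the sharpest possible transition of the MMPE is attained by time sharing among spherical codes and Gaussian inputs. Its shape is governed by the channel dispersion, although the problem involves no message and no decoder.

Some questions are left open. We have no explicit rate in Theorem~\ref{thm:main} for $p\ne2$. We have not found the individual constants $c_{p,n}$, and for $1\le p<4/3$ our upper bound is only $2^{2/p-1}$. It would also be interesting to find the second-order term of the mutual information under the MMSE constraint of \cite{Dist}.

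\appendices

\section{Proof of Proposition~\ref{prop:moment}}
\label{app:moment}

For $1\le p\le2$ we have $\frac12(|\x+\z|^p+|\x-\z|^p)\le(|\x|^2+|\z|^2)^{p/2}\le|\x|^p+|\z|^p$. By the symmetry of $\Z$, $\|\W+\Z\|_p^p\le\|\W\|_p^p+\|\Z\|_p^p$. The power mean inequality gives the claim.

Let $p\ge2$. It suffices to treat a deterministic $\W=\x$, since the general case follows by conditioning on $\W$ and using Minkowski's inequality in $L_{p/2}$. Put $k=p/2$, $b=n/2$, $u=|\x|^2/2$ and $(b)_s=\Gamma(b+s)/\Gamma(b)$. The moments of the noncentral chi-square law are
\begin{align*}
\E|\x+\Z|^p=2^k(b)_kF_{k,b}(u),\qquad F_{k,b}(u):={}_1F_1(-k;b;-u)=\sum_{j\ge0}\binom kj\frac{u^j}{(b)_j}.
\end{align*}
With $H_{k,b}:=(b)_k^{1/k}$, we must show that
\begin{align}
F_{k,b}(u)\le\eu^{k/\eu}\,(1+u/H_{k,b})^k.\label{eq:goal}
\end{align}
We use three standard facts \cite[Ch.~13]{DLMF}, valid for all $k,b>0$. The function $F=F_{k,b}$ is positive on $[0,\infty)$. It solves $uF''+(b+u)F'-kF=0$. Finally, $F(u)\sim u^k/(b)_k$ as $u\to\infty$.

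\emph{Step 1: Orders below one.} For $0<\theta<1$ and every $b>0$,
\begin{align}
F_{\theta,b}(u)\le(1+u/H_{\theta,b})^\theta.\label{eq:base}
\end{align}
Write $F$ and $L$ for the two sides, and $H=H_{\theta,b}$. The ratio $F/L$ tends to $1$ at $0$ and at $\infty$. The differential equation gives
\begin{align*}
\frac{d}{du}\Big[u^b\eu^u(F'L-FL')\Big]=-\frac{\theta u^{b-1}\eu^uFL}{(H+u)^2}\,\big\{(b-H)(H+u)-(1-\theta)u\big\}.
\end{align*}
Strict log-convexity of $\Gamma$ gives $H<b$. The expression in braces is thus affine in $u$ and positive at $0$. Hence $u^b\eu^u(F'L-FL')$ starts at $0$, decreases, and afterwards can only increase. It changes sign at most once, from negative to positive. So $F/L$ first decreases and then increases, and \eqref{eq:base} follows.

\emph{Step 2: Reduction to the coefficients.} Write $k=\ell+\theta$, with $\ell$ an integer and $0\le\theta<1$. Vandermonde's identity gives
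\[
F_{k,b}(u)=\sum_{j=0}^\ell\binom\ell j\frac{u^j}{(b)_j}F_{\theta,b+j}(u).
\]
Now let $H=H_{k,b}$, $\xi=u/H$ and $\alpha(s)=H^s/(b)_s$. By \eqref{eq:base}, and trivially if $\theta=0$,
\[
F_{\theta,b+j}(u)\le\max\{1,H^\theta/(b+j)_\theta\}\,(1+\xi)^\theta .
\]
Therefore
\[
F_{k,b}(u)\le(1+\xi)^\theta\sum_{j=0}^\ell\binom\ell j\xi^j\max\{\alpha(j),\alpha(j+\theta)\}\le(1+\xi)^k\max_{0\le s\le k}\alpha(s).
\]

\emph{Step 3: The coefficients.} The function $\log\alpha$ vanishes at $0$ and at $k$. Since $b\ge\frac12$,
\[
-(\log\alpha)''(s)=\sum_{i\ge0}\frac1{(b+s+i)^2}\le\frac1{b+s-\frac12}\le\frac1s .
\]
So $s\log(k/s)-\log\alpha(s)$ is concave on $[0,k]$ and vanishes at both ends. It follows that $\log\alpha(s)\le s\log(k/s)\le k/\eu$, which proves \eqref{eq:goal}.

\section{Proof of the Lower Bounds in Theorem~\ref{thm:scpp}}
\label{app:lower}

Let $\X$ be bounded and nonconstant. For small $\snr_0$ the premise of \eqref{eq:scpp} holds for some $\beta>0$, and the conclusion at $\snr=s$ reads $\tau(s)\big(\frac1{\tau(\snr_0)}+\frac{s-\snr_0}\gamma\big)\le c$. Using $\tau(\snr_0)\le\|\X\|_p^2$ and letting $\snr_0\to0$, we get
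\begin{align}
c_{p,n}\ge\tau(s)\Big(\frac1{\|\X\|_p^2}+\frac s\gamma\Big)\qquad\text{for all }s>0.\label{eq:test}
\end{align}

\subsection{Proof of Part 3)}
Let $\X=\pm\mathbf e$ with equal probabilities, where $|\mathbf e|=1$. We have $|\mathbf e-\uu|^p+|\mathbf e+\uu|^p\ge2$ for every $\uu$. So $\tau(s)^{p/2}$ is at least the integral of the smaller of the two conditional output densities, which is $2\Phi(-\sqrt s)$.

Take $s=xp$ and let $p\to\infty$. Then $\liminf\tau(s)\ge\eu^{-x}$, and $\gamma/p\to1/\eu$ by Stirling's formula. By \eqref{eq:test}, $\liminf c_{p,n}\ge\eu^{-x}(1+\eu x)$. At $x=1-1/\eu$ this equals $\eu^{1/\eu}$.

\subsection{Proof of Part 1)}
Let $\X$ be uniform on the unit sphere with probability $q$, and $\mathbf 0$ otherwise. Take $q=1$ if $p>2$, and $q=\frac12$ if $1\le p<2$. By convexity, $|\X-\uu|^p-|\X|^p+p\ip\X\uu\ge0$. The mean $h(\uu)$ of this variable is continuous, and positive for $\uu\ne\mathbf 0$. As $\uu\to\mathbf 0$,
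\[
\frac{h(\uu)}{|\uu|^2}\to h_0:=\begin{cases}\dfrac{p(n+p-2)}{2n},&p>2,\\ \infty,&p<2.\end{cases}
\]
The first case is Taylor's formula, and the second follows from $h(\uu)\ge\frac12|\uu|^p$. In particular, $h(\uu)/|\uu|^2$ is bounded away from zero on the unit ball.

Let $L_\y=\exp(\sqrt s\ip\X\y-s|\X|^2/2)\ge\eu^{-\sqrt s|\y|-s/2}$. Estimates may be restricted to the unit ball, so
\begin{align*}
q-\tau(s)^{p/2}&=\int\phi_n(\y)\max_{|\uu|\le1}\E\big[L_\y(|\X|^p-|\X-\uu|^p)\big]d\y\\
&\le\int\phi_n(\y)\max_{|\uu|\le1}\Big\{p|\uu|\,\big|\E[L_\y\X]\big|-\eu^{-\sqrt s|\y|-s/2}h(\uu)\Big\}d\y .
\end{align*}
As $s\to0$, $|\E[L_\y\X]|/\sqrt s\to q|\y|/n$. For $s\le1$ this ratio is at most a constant times $\eu^{2|\y|}$. So the last maximum is at most a constant times $s\,\eu^{5|\y|}$, and for each $\y$ the maximizer tends to $\mathbf 0$. The reverse Fatou lemma gives
\[
\limsup_{s\to0}\frac{q-\tau(s)^{p/2}}s\le\int\phi_n(\y)\frac{p^2q^2|\y|^2}{4n^2h_0}d\y=\frac{p^2q^2}{4nh_0}.
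\]
For $p<2$ this says $\tau(s)\ge\|\X\|_p^2-o(s)$. For $p>2$ it says $\tau(s)\ge1-\frac s{n+p-2}-o(s)$. In the latter case $\gamma<n+p-2$, because
\[
\gamma^{p/2}=(n+p-2)\,\E|\Z|^{p-2}<(n+p-2)\,\gamma^{(p-2)/2}.
\]
In both cases the right side of \eqref{eq:test} exceeds $1$ for small $s$.

\section{Proof of Proposition~\ref{prop:change}}
\label{app:change}

Condition on $\V=\x$. The density of $\tilde\Y$ at $\y=\x+\z$ is $\phi_n(\chi(\y)-\rho\x)\det(\I+\delta\U(\y))$. We have $\chi(\y)-\rho\x=\z+\delta\uu$, where $\uu=\omega(\y)\y-\z$. Dividing by $\phi_n(\z)$ gives
\begin{align}
\Lambda=-\delta\ip\z\uu-\frac{\delta^2}2|\uu|^2+\log\det(\I+\delta\U),\qquad\delta=\frac t{2\sqrt n}+O(1/n).\label{eq:Lambda}
\end{align}

\subsection{Proof of \eqref{eq:chi2}}
We have $|\omega\y|\le\sqrt n$, $|\nabla\omega|\le2/\sqrt n$ and $\nabla_\z\uu=\U$. With the formula for the eigenvalues of $\U$, these give $|\nabla_\z\Lambda|\le K(1+|\z|/\sqrt n)$, uniformly in $\x$. The Maurey--Pisier inequality \cite{Pisier} states that, for smooth $F$ with $F(\Z)$ integrable,
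\[
\E\,\eu^{F(\Z)-\E F(\Z)}\le\E\,\eu^{\pi^2|\nabla F(\Z)|^2/8}.
\]
Since $\E\eu^\Lambda=1$, Jensen's inequality gives $\E\Lambda\le0$. Taking $F=2\Lambda$, we obtain $\E\eu^{2\Lambda}\le\E\eu^{K(1+|\Z|^2/n)}$, which is bounded for large $n$.

\subsection{Proof of \eqref{eq:hockey}}
Write $\doteq$ for equality up to a term of $L_1$ norm at most $K(1+P)/\sqrt n$. Let $\omega_0=2/(2+P)$. Since $\omega$ is a $2$-Lipschitz function of $|\Y|^2/n$,
\[
\|\omega-\omega_0\|_2\le2\sqrt{(4P+2)/n}.
\]
Also $\|\ip\Z\Y-n\|_2=\sqrt{n(P+2)}$ and $\omega^2|\Y|^2/n=2\omega-\omega^2$. These facts give
\begin{align*}
\log\det(\I+\delta\U)&\doteq n\delta(\omega-1)-\frac{t^2}8(1-\omega_0)^2,\\
-\delta\ip\Z\uu+n\delta(\omega-1)&=\delta\big[(|\Z|^2-n)-\omega(\ip\Z\Y-n)\big]\\
&\doteq\Lambda_0:=\frac t{2\sqrt n}\big[(1-\omega_0)(|\Z|^2-n)-\omega_0\ip\x\Z\big],\\
\frac{\delta^2}2|\uu|^2&=\frac{n\delta^2}2\Big[2\omega-\omega^2-2\omega\frac{\ip\Z\Y}n+\frac{|\Z|^2}n\Big]\doteq\frac{t^2}8(1-\omega_0^2).
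\end{align*}
Let $\mu=t\kappa(P)$, so that $\mu^2=t^2(1-\omega_0)/2$. By \eqref{eq:Lambda}, $\Lambda\doteq\Lambda_0-\mu^2/2$.

Rotate $\x$ to $\sqrt P\,(1,\dots,1)$. Then $\Lambda_0$ is a sum of $n$ independent, identically distributed centered terms, of total variance $\frac{t^2}4[2(1-\omega_0)^2+\omega_0^2P]=\mu^2$. Each term is a linear combination of $Z_i$ and $Z_i^2-1$, so its $L_3$ norm is at most an absolute constant times its $L_2$ norm.

The mean central limit theorem \cite{Goldstein} bounds the $L_1$ Wasserstein distance between a standardized independent sum and $Z\sim\mathcal N(0,1)$ by the sum of the third absolute moments of the terms. Hence $\Lambda$ is within distance $K(1+P)/\sqrt n$ of $\mu Z-\mu^2/2$. For both variables $\E\eu^{(\cdot)}=1$, so $\E[\eu^{(\cdot)}-\lambda]^+=1-\E\min(\eu^{(\cdot)},\lambda)$. The function $x\mapsto\min(\eu^x,\lambda)$ is $\lambda$-Lipschitz, and \eqref{eq:hockey} follows.

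\section{Proof of Proposition~\ref{prop:code}}
\label{app:code}

Let $\X_1,\dots,\X_N$ be the codewords. By symmetry we take $\Y=\X_1+\Z$, and expectations include the codebook. Let $q$ be the density of $\mathcal N(\mathbf 0,(1+P)\I)$, and put
\[
L_j(\y)=\frac{\phi_n(\y-\X_j)}{Nq(\y)},\qquad\pi_j=\frac{L_j}{\sum_iL_i}.
\]
Evaluated at $\Y$, the $\pi_j$ are the posterior probabilities of the codewords, and
\[
\log L_1=\frac{2\ip{\X_1}\Z-P(|\Z|^2-n)}{2(1+P)}-a\sqrt{n\mathsf V(P)} .
\]
After a rotation, the fraction is a sum of $n$ independent, identically distributed centered terms of variance $\mathsf V(P)$. By the Berry--Esseen theorem, $\log L_1$ falls in any unit interval with probability $O(n^{-1/2})$, and
\begin{align}
\mathbb P[L_1\le1]=\Phi(a)+O(n^{-1/2}),\qquad\E[L_1^{-1};L_1>1]=O(n^{-1/2}).\label{eq:BE}
\end{align}
The first two steps below show that
\begin{align}
\E\big|\pi_1-1_{\{L_1>1\}}\big|=O(n^{-1/2}).\label{eq:zeroone}
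\end{align}

\emph{Step 1: The event $L_1>1$.} Let $f_R$ be the output density for an input uniform on the sphere of radius $R$. For $R=\sqrt{nP}$ we have $f_R\le Kq$. This bound is known from finite blocklength coding (see \cite{PPV}), and here is a short proof.

The function $R\mapsto\eu^{R^2/2}f_R(\y)$ is a mixture of exponentials, hence log-convex. So $f_{R+h}+f_{R-h}\ge2\eu^{-1/2}f_R$ for $0\le h\le1$. The density $q$ is the mixture of the $f_{R'}$ with $R'$ distributed as $\sqrt P|\Z|$. By Stirling's formula, the density of $R'$ is bounded below by a positive constant on $[\sqrt{nP}-1,\sqrt{nP}+1]$. This proves the bound.

It follows that $\E[\sum_{j\ge2}L_j\mid\X_1,\Y]\le K$. Since $1-\pi_1\le\sum_{j\ge2}L_j/L_1$, \eqref{eq:BE} gives $\E[1-\pi_1;L_1>1]=O(n^{-1/2})$.

\emph{Step 2: The event $L_1\le1$.} For fixed $\y$ and $i=1,2$ let $\Sigma_i=\sum_jL_j(\y)^i\,1_{\{L_j(\y)\le1\}}$, and read $0/0$ as $0$. Averaging over the transmitted index,
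\begin{align}
\E[\pi_1;L_1\le1]=\int q(\y)\,\E\Big[\sum_jL_j\pi_j1_{\{L_j\le1\}}\Big]d\y\le\int q(\y)\,\E\Big[\frac{\Sigma_2}{\Sigma_1}\Big]d\y.\label{eq:ratio}
\end{align}
We have $\Sigma_2/\Sigma_1\le\min(1,\sqrt{\Sigma_2})$, and $\mathrm{Var}(\Sigma_1)\le\E\Sigma_2$ by independence. Hence
\begin{align}
\E[\Sigma_1]\,\E\Big[\frac{\Sigma_2}{\Sigma_1}\Big]\le\E\Sigma_2+\E\big[|\Sigma_1-\E\Sigma_1|\sqrt{\Sigma_2}\big]\le2\,\E\Sigma_2.\label{eq:ratio2}
\end{align}

Write $|\y|^2=n(1+P)(1+\zeta)$ and $\varsigma=|\zeta|+n^{-1/2}$, and suppose first that $\varsigma$ is below a small constant. We have $L_1(\y)=\eu^{\xi-\xi_*}$, where $\xi=\ip{\X_1}\y$ and $\xi_*=nP(1+\zeta/2)+a\sqrt{n\mathsf V(P)}$. The formula for the density of a coordinate on the sphere gives
\begin{align*}
\frac{\E\Sigma_2}{\E\Sigma_1}=\frac{\int_{-\infty}^{\xi_*}\eu^{\xi-\xi_*}h(\xi)\,d\xi}{\int_{-\infty}^{\xi_*}h(\xi)\,d\xi},\qquad h(\xi)=\eu^\xi\big([nP|\y|^2-\xi^2]^+\big)^{\frac{n-3}2}.
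\end{align*}
On $[\xi_*-\sqrt n,\xi_*]$ we have $\xi=nP(1+O(\varsigma))$ and $nP|\y|^2-\xi^2=n^2P(1+O(\varsigma))$. So on this interval
\[
|(\log h)'(\xi)|=\Big|1-\frac{(n-3)\xi}{nP|\y|^2-\xi^2}\Big|\le K\varsigma\le\frac12 .
\]
Since $h$ is log-concave, $h(\xi)\le h(\xi_*)\eu^{(\xi_*-\xi)/2}$ for all $\xi\le\xi_*$. The numerator is thus at most $2h(\xi_*)$. Since $1/\varsigma\le\sqrt n$, integration over $[\xi_*-1/\varsigma,\xi_*]$ shows that the denominator is at least $\eu^{-K}h(\xi_*)/\varsigma$.

By \eqref{eq:ratio2}, $\E[\Sigma_2/\Sigma_1]=O(\varsigma)$. When $\varsigma$ is not small the same holds, because $\Sigma_2/\Sigma_1\le1$. Finally $\int q\,\varsigma\,d\y=O(n^{-1/2})$, so \eqref{eq:ratio} is $O(n^{-1/2})$. This proves \eqref{eq:zeroone}.

\emph{Step 3: The case $p=2$.} Let $v=v(P)$ and $\hat\X=\sum_j\pi_j\X_j$. Let $\parallel$ and $\perp$ denote components along and orthogonal to $\Y$. The error $\W=\X_1-v\Y$ of the linear estimator satisfies
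\[
\ip\W\Y=(1-2v)\ip{\X_1}\Z-v(|\Z|^2-n),
\]
which has $L_4$ norm $O(\sqrt n)$. Also $\E|\Y|^{-4}\le\E|\Z|^{-4}=O(n^{-2})$. Hence $\E|\W^\parallel|^2=O(1)$. By the optimality of the conditional mean, $\E|(\X_1-\hat\X)^\parallel|^2=O(1)$ as well. Since $\X_1^\perp=\W^\perp$ and $\E\big||\W|^2-nv\big|=O(\sqrt n)$, we also get $\E\big||\X_1^\perp|^2-nv\big|=O(\sqrt n)$.

For $j\ge2$, replacing $\X_j^\perp$ by $-\X_j^\perp$ changes neither the joint law nor any $\pi_i$. With the orthogonality principle, this gives
\[
\E|(\X_1-\hat\X)^\perp|^2=\E\ip{\X_1^\perp}{\X_1^\perp-\hat\X^\perp}=\E\big[(1-\pi_1)|\X_1^\perp|^2\big].
\]
By \eqref{eq:BE} and \eqref{eq:zeroone}, $\E_{\mathcal C}[D_2(\V_{\mathcal C})]=v\,\Phi(a)+O(n^{-1/2})$.

\emph{Step 4: General $p$.} Let $T$ be the trace of the conditional covariance given the codebook, and let $\Theta=T/n-v1_{\{L_1\le1\}}$. Step 3 gives $\E\Theta\to0$. We have $T\le\sum_j\pi_j|\X_j-\X_1|^2\le4nP(1-\pi_1)$. Using this with \eqref{eq:zeroone} on $\{L_1>1\}$, and Proposition~\ref{prop:ceiling} on $\{L_1\le1\}$, we get $\E[\Theta]^+\to0$. So $\E|\Theta|\to0$. All moments of $T/n$ are bounded, and therefore $\E[(T/n)^{p/2}]=w(P)\Phi(a)+o(1)$. Proposition~\ref{prop:shell} now gives the claim.

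\end{document}
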